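# Prescribing the slope: a short proof of the Dalibard–Marbach–Rax theorem for $uu_x-u_{yy}=f$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalibard, Marbach and Rax proved that the forward-backward equation $uu_x-u_{yy}=f$ has a regular solution near the shear flow $y$ exactly when the data lie on a Lipschitz manifold of codimension two. We give a short, self-contained proof. If one prescribes $u_x$ instead of $u$ on the inflow boundary, the problem is well posed for all small data, with no orthogonality conditions. Its solution solves the original problem exactly when its zero curve has the two correct endpoints. These two scalar equations define the manifold, which is of class $C^1$.

## 1. Introduction

### The theorem

Let $I=(x_0,x_1)$, $J=(-1,1)$ and $\Omega=I\times J$. Put $J_0=(0,1)$, $J_1=(-1,0)$, $\Sigma_i=\{x_i\}\times J_i$ and $\Sigma=\Sigma_0\cup\Sigma_1$. We write $H^s_xH^j_y=H^s(I;H^j(J))$, and similarly for other mixed spaces. The perturbation $u$ of the shear flow solves

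$$
(y+u)u_x-u_{yy}=f,\qquad u|_{y=\pm1}=0,\qquad u|_{\Sigma_i}=\delta_i. \tag{1}
$$

As in [1], consider the triples $\Xi=(f,\delta_0,\delta_1)$ with $f\in C_c^\infty(\Omega)$, $\delta_i\in C^\infty(\overline{J_i})$ and

$$
\delta_i(0)=\delta_i'(0)=\delta_i''(0)=\delta_i((-1)^i)=\delta_i''((-1)^i)=0 .
$$

Let $\mathcal H$ be their completion for the norm

$$
\|f\|_{H^1_xH^1_y}+\|\partial_y^3f\|_{L^2}+\sum_{i}\Big(\|\delta_i\|_{H^5}+\|\delta_i''/y\|_{H^1(|y|dy)}\Big).
$$

Let $B_\eta$ be its open ball of radius $\eta$, and let $Q^1=L^2_xH^5_y\cap H^{5/3}_xL^2_y$.

**Theorem 1.** *There are $\eta,r>0$, $C\ge1$ and a codimension-two submanifold $\mathcal M$ of $\mathcal H$, Lipschitz and of class $C^1$, with $0\in\mathcal M\subset B_\eta$, such that the following hold.*

1. *For every $\Xi\in\mathcal M$, problem (1) has a solution $u\in Q^1$ with $\|u\|_{Q^1}\le C\|\Xi\|_{\mathcal H}$.*
2. *If $\Xi\in B_\eta$ and $u$ solves (1) with $\|u\|_{H^1_xH^2_y}\le r$, then $\Xi\in\mathcal M$ and $u$ is the solution in part 1. This applies in particular when $\|u\|_{Q^1}\le C\eta$.*

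This contains the main theorem of Dalibard, Marbach and Rax [1, Theorem 2]: existence, the estimate, local uniqueness and necessity.

### Previous proofs

The proof in [1] iterates linear problems with variable coefficients. Each has two orthogonality conditions, which change at every step. They are controlled through dual profiles, singular solutions and interpolation between constrained spaces. Iyer and Masmoudi [4, 5] treat higher regularity and the Prandtl system, also by imposing such conditions.

The simplest proof we know is in the memoir [2]. It uses a hodograph transformation, credited there to F. Otto, Y. Brenier and a referee, which keeps the linear operator fixed. It has three parts:

- a linear theory with orthogonality and corner compatibility conditions (Chapter 2), built on the weak solutions of Fichera and Baouendi–Grisvard and on Pagani's regularity theorem [3];
- an abstract theorem that carries the orthogonality conditions through the nonlinear scheme (Section 3.5);
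- the verification of its hypotheses (Chapter 4).

The memoir proves a variant of Theorem 1, with $f\in H^1_xH^2_y$ and $u\in H^{5/3}_xL^2_y\cap H^1_xH^2_y$. That statement does not include the $L^2_xH^5_y$ bound.

### What is new

We keep the hodograph transformation of [2] and change the boundary condition.

- **The construction involves no orthogonality conditions.** As in [1], we first solve the differentiated linear equation for $w=u_x$. In [1], $u$ is recovered by integrating $w$ in $x$, which creates jumps across $y=0$. We recover it from $u_{yy}=yw-f$, by integrating in $y$. This always gives a solution, with $u_x$ prescribed on $\Sigma$.
- **The nonlinear step is the ordinary implicit function theorem.** The source needs no compatibility condition at $(x_i,0)$, so we can work in one Banach algebra defined by first derivatives.
- **The two constraints are point values.** They read $u(x_0,0)=u(x_1,0)=0$. One explicit smooth function proves their independence. No dual or singular profiles appear.
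- **No result on forward-backward equations is assumed.** We prove the one case of Pagani's estimate that we need, without special functions or a theory of weak solutions.

The same argument also proves the variant in [2]; see the remarks in Section 5.

## 2. The slope problem

Constants in $\lesssim$ depend only on $\Omega$. Fix $\chi_0,\chi_1\in C_c^\infty(\mathbb R)$, supported in $(-\infty,x_1)$ and $(x_0,\infty)$ respectively, with $\chi_0+\chi_1=1$ near $\overline I$. Set

$$
A^j=H^1_xH^j_y\cap C(\overline I;H^{j+1}_y),\qquad A=A^0 .
$$

A subscript $0$ denotes the subspace of functions vanishing at $y=\pm1$. Elements of $A$ are continuous on $\overline\Omega$, so $A$ is a Banach algebra by the Leibniz rule. Polynomials are dense in $A^j$, by extension, mollification and the Weierstrass theorem. The map $\partial_{yy}:A^2_0\to A$ is an isomorphism. We use the standard embeddings [6]

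$$
H^1_xH^j_y\cap L^2_xH^{j+2}_y\subset A^j,\qquad Q^1\subset H^1_xH^2_y,\qquad H^{2/3}_xL^2_y\subset L^\infty_xL^2_y. \tag{2}
$$

Given $f\in A^1$ and $k\in A^1_0$, the *slope problem* is

$$
(y+u)u_x-u_{yy}=f,\qquad u|_{y=\pm1}=0,\qquad u_x=k\ \text{ on }\Sigma[u], \tag{3}
$$

where $\Sigma[u]=\{x=x_0,\ y+u>0\}\cup\{x=x_1,\ y+u<0\}$ is the inflow boundary.

The last condition has a pointwise meaning. Indeed, suppose $u$ solves the equation and $\|u\|_{H^1_xH^2_y}\le1$. In the identity $(y+u)u_x=f+u_{yy}$, the left side lies in $L^2_xH^2_y$ and the right side in $H^1_xL^2_y$. By (2), both lie in $A$. Hence $u_x$ is continuous on $\overline\Omega\setminus\{y+u=0\}$, and

$$
\|u\|_{A^2}\lesssim\|u\|_{H^1_xH^2_y}+\|f\|_{A}. \tag{4}
$$

**Theorem 2.** *There are $r,\varepsilon_0>0$ such that the following hold whenever $\varepsilon:=\|f\|_{A^1}+\|k\|_{A^1}<\varepsilon_0$.*

*(a) Problem (3) has exactly one solution with $\|u\|_{H^1_xH^2_y}\le r$, and $\|u\|_{A^2}\lesssim\varepsilon$. For $i=0,1$, the function $y+u(x_i,y)$ has a unique zero $\gamma_i$, which is a $C^1$ function of $(f,k)$.*

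*(b) We have $\|u\|_{H^{5/3}_xL^2_y}\lesssim\varepsilon$.*

*(c) If moreover $f\in L^2_xH^3_y$ and $f|_{y=\pm1}=0$, then $\|u\|_{L^2_xH^5_y}\lesssim\varepsilon+\|f\|_{L^2_xH^3_y}$.*

We prove (a) in Sections 3 and 4, and deduce Theorem 1 from Theorem 2 in Section 5. Parts (b) and (c) are proved in Section 6.

## 3. The linear slope problem

Call the vertical variable $z$, and let $L=z\partial_x-\partial_{zz}$. When $zw\in H^1_xL^2_z$, the traces of $w$ at $x=x_i$ are defined through those of $zw$.

**Lemma 3.** *For $F\in L^2(\Omega)$ and $\omega\in A_0$, there is a unique $w\in L^2_x(H^2\cap H^1_0)_z$ with $Lw=F$ in $\Omega$ and $w=\omega$ on $\Sigma$. It satisfies*

$$
\|w\|_{L^2_xH^2_z}+\|zw_x\|_{L^2}+\|w\|_{H^{2/3}_xL^2_z}\lesssim\|F\|_{L^2}+\|\omega\|_A .
$$

This is essentially Pagani's estimate [3]. It is proved in Section 7. The next proposition is the key observation.

**Proposition 4.** *For every $g\in H^1_xL^2_z$ and $\omega\in A_0$, there is a unique $v=S(g,\omega)\in H^1_x(H^2\cap H^1_0)_z$ with*

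$$
Lv=g\ \text{ in }\Omega,\qquad v_x=\omega\ \text{ on }\Sigma .
$$

*It satisfies*

$$
\|v\|_{H^1_xH^2_z}+\|v_x\|_{H^{2/3}_xL^2_z}\lesssim\|g\|_{H^1_xL^2_z}+\|\omega\|_A. \tag{5}
$$

*Moreover, $S:A\times A_0\to A^2_0$ is bounded.*

*Proof.* Let $w$ be given by Lemma 3 with $F=g_x$. For each $x$, define $v(x,\cdot)$ by

$$
v_{zz}=zw-g,\qquad v(x,\pm1)=0 .
$$

The right side lies in $H^1_xL^2_z$, and $(v_x)_{zz}=zw_x-g_x=w_{zz}$. Both $v_x$ and $w$ vanish at $z=\pm1$, so $v_x=w$. Thus $v$ is a solution and (5) holds. By (2) we have $zw\in A$, which gives the last assertion.

For any solution, $v_x=w$ by the uniqueness in Lemma 3. This determines $v_{zz}$, and hence $v$. ∎

## 4. Proof of Theorem 2(a)

Let $\mathcal B$ be a small open ball about $0$ in $A^2_0$. For $v\in\mathcal B$ we have $|v_z|\le\frac12$. By the Neumann series, $v\mapsto(1+v_z)^{-1}$ is a bounded smooth map $\mathcal B\to A$. The map

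$$
\Phi_v(x,z)=(x,\,z+v(x,z))
$$

is a homeomorphism of $\overline\Omega$. Its inverse has the same form, and we write it as $\Phi_{v^*}$. The hodograph transformation is the involution $v\mapsto v^*$.

**Lemma 5.** *(i) The map $(v,g)\mapsto g\circ\Phi_v$ is $C^1$ from $\mathcal B\times A^1$ to $A$.*

*(ii) If $v\in\mathcal B$, then $u=v^*$ lies in $A^2_0$, with $\|u\|_{A^2}\lesssim\|v\|_{A^2}$ and*

$$
(1+u_y)\circ\Phi_v=\frac1{1+v_z},\qquad u_{yy}\circ\Phi_v=-\frac{v_{zz}}{(1+v_z)^3},\qquad u_x\circ\Phi_v=-\frac{v_x}{1+v_z}. \tag{6}
$$

*Proof.* Call $v\in A_0$ *admissible* if $\frac12\le1+v_z\le2$ and $\|v_x\|_{L^2_xL^\infty_z}\le1$. Elements of $\mathcal B$ are admissible. If $v$ is admissible and $g$ is a polynomial, then $g\circ\Phi_v\in A$ and

$$
\partial_x(g\circ\Phi_v)=g_x\circ\Phi_v+v_x\,(g_y\circ\Phi_v),\qquad \partial_z(g\circ\Phi_v)=(1+v_z)\,(g_y\circ\Phi_v).
$$

Changing variables in $z$ and using $\|g_y\|_{L^\infty_xL^2_y}\le\|g\|_A$, we get

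$$
\|g\circ\Phi_v\|_A\lesssim\|g\|_A. \tag{7}
$$

By density, (7) holds for all $g\in A$.

(i) For polynomial $g$, the map $v\mapsto g\circ\Phi_v$ is a polynomial in the algebra $A$. Its differential is multiplication by $g_y\circ\Phi_v$. By (7), its norm in the Banach space $C^1_b(\mathcal B;A)$ is $\lesssim\|g\|_{A^1}$. By density, the same holds for all $g\in A^1$. Hence the partial differential in $v$ is jointly continuous in $(v,g)$. The partial differential in $g$ is the operator $g\mapsto g\circ\Phi_v$. By the mean value theorem, it is Lipschitz in $v$ for the norm of $\mathcal L(A^1,A)$. This proves (i).

(ii) The first two formulas in (6) are one-variable calculus, since $v$, $v_z$ and $v_{zz}$ are continuous. The third is classical for polynomial $v$. In general, take polynomials $v_n\to v$ in $A^2_0$. Then $v_n^*\to u$ uniformly. Since $\partial_xv_n\to v_x$ in $L^2_xH^2_z$, the formula for $\partial_xv_n^*$ passes to the limit in $L^2$.

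By (6), $u$ is admissible if $\mathcal B$ is small. Applying (7) to $\Phi_u$ gives

$$
\|u_{yy}\|_A\lesssim\|v_{zz}(1+v_z)^{-3}\|_A\lesssim\|v\|_{A^2}.\qquad ∎
$$

Now let $v\in\mathcal B$ and $u=v^*$. Then $(y+u)\circ\Phi_v=z$, so $\Sigma[u]=\Phi_v(\Sigma)$. Put

$$
N(v)=\big((1+v_z)^{-2}-1\big)v_{zz},\qquad T(v,g)=-(1+v_z)\,(g\circ\Phi_v).
$$

Compose (3) with $\Phi_v$ and multiply by $-(1+v_z)$. By (6), problem (3) is equivalent to $Lv=N(v)+T(v,f)$ in $\Omega$, with $v_x=T(v,k)$ on $\Sigma$. That is,

$$
v-S\big(N(v)+T(v,f),\,T(v,k)\big)=0. \tag{8}
$$

By Lemma 5 and Proposition 4, the left side is a $C^1$ map $\mathcal B\times A^1\times A^1_0\to A^2_0$. At the origin it vanishes, and its differential in $v$ is the identity.

By the implicit function theorem, there is a ball $\mathcal B'\subset\mathcal B$ about $0$ in which (8) has exactly one solution $v=V(f,k)$ for all small $(f,k)$. The map $V$ is $C^1$, with

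$$
V(0,0)=0,\qquad DV(0,0)=-S. \tag{9}
$$

Thus $u=V(f,k)^*$ solves (3), and $\|u\|_{A^2}\lesssim\|v\|_{A^2}\lesssim\varepsilon$. The zero of $y+u(x_i,y)$ is

$$
\gamma_i=V(f,k)(x_i,0), \tag{10}
$$

which is $C^1$ in $(f,k)$.

If $r$ and $\varepsilon_0$ are small, then by (4) and Lemma 5 any solution with $\|u\|_{H^1_xH^2_y}\le r$ has $u\in\mathcal B$ and $u^*\in\mathcal B'$. Hence $u^*=V(f,k)$. Finally, decrease $\varepsilon_0$ so that the solution we constructed has norm at most $r$. ∎

## 5. Proof of Theorem 1

We use the following properties of $\mathcal H$, which follow from its definition and (2).

> **(H)** The space embeds continuously in $A^1\times H^5(J_0)\times H^5(J_1)$ and contains $C_c^\infty(\Omega)\times\{0\}\times\{0\}$. Its elements satisfy $f|_\Sigma=0$, and $\delta_i=\delta_i''=0$ at both ends of $J_i$.

**Step 1: the slope determined by the data.** For small $\Xi$, set

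$$
\kappa_i=\frac{\delta_i''}{y+\delta_i}=\frac{\delta_i''/y}{1+\delta_i/y}\qquad\text{on }J_i .
$$

If $\varphi(0)=0$, then $\varphi(y)/y=\int_0^1\varphi'(ty)\,dt$, so $\|\varphi/y\|_{H^2}\lesssim\|\varphi\|_{H^3}$. Hence $\kappa_i\in H^2(J_i)$ depends smoothly on $\Xi$. It vanishes at $y=(-1)^i$.

Extend $\kappa_i$ to $H^2\cap H^1_0(J)$ by a fixed bounded linear operator, and put

$$
k=\chi_0(x)\kappa_0(y)+\chi_1(x)\kappa_1(y)\in A^1_0 .
$$

Then $\|k\|_{A^1}\lesssim\|\Xi\|_{\mathcal H}$. Let $u_\Xi$ be the solution of (3) with data $(f,k)$, and let $\Gamma(\Xi)=(\gamma_0,\gamma_1)$. The map $\Gamma$ is $C^1$ near $0$, and $\Gamma(0)=0$. For data in $\mathcal H$ we also have $f\in L^2_xH^3_y$ and $f|_{y=\pm1}=0$, so Theorem 2 gives $\|u_\Xi\|_{Q^1}\le C\|\Xi\|_{\mathcal H}$. Define

$$
\mathcal M=\{\Xi\in B_\eta:\ \Gamma(\Xi)=0\}.
$$

**Step 2: existence.** Let $\Xi\in\mathcal M$ and $u=u_\Xi$. Then $u(x_i,0)=0$ and $\Sigma[u]=\Sigma$. On $\Sigma_i$ the equation reads $u_{yy}=(y+u)\kappa_i$, while $\delta_i''=(y+\delta_i)\kappa_i$ by definition. So $d=u(x_i,\cdot)-\delta_i$ satisfies

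$$
d''=\kappa_i d\ \text{ in }J_i,\qquad d=0\ \text{ at both ends of }J_i .
$$

Therefore $\|d\|_\infty\le\|d''\|_\infty\le\|\kappa_i\|_\infty\|d\|_\infty$. For small $\eta$ this forces $d=0$, so $u$ solves (1).

**Step 3: uniqueness and necessity.** Let $\Xi\in B_\eta$, and let $u$ solve (1) with $\|u\|_{H^1_xH^2_y}\le r$. Since $r$ is small, $y+u$ is strictly increasing in $y$. It vanishes at $(x_i,0)$, so $\Sigma[u]=\Sigma$. On $\Sigma_i$ the equation gives $u_x=\kappa_i$. Thus $u$ solves (3). By Theorem 2(a), $u=u_\Xi$, and so $\Gamma(\Xi)=0$.

The last sentence of Theorem 1 follows from (2) when $\eta$ is small.

**Step 4: $\mathcal M$ is a manifold.** We show that $D\Gamma(0)$ maps onto $\mathbb R^2$. For $g\in H^1_xL^2_z$, let

$$
\ell(g)=\big(S(g,0)(x_0,0),\ S(g,0)(x_1,0)\big).
$$

This map is continuous by (5). By (9) and (10), $D\Gamma(0)(f,0,0)=-\ell(f)$ for $f\in C_c^\infty(\Omega)$.

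Choose a smooth function $\theta(z)$ equal to $1-z$ on $[-\frac13,1]$ and to $0$ on $[-1,-\frac23]$. Set

$$
v=\chi_0(x)\Big(\theta(z)+(x-x_0)\frac{\theta''(z)}{z}\Big),\qquad g=Lv .
$$

The function $v$ is smooth, vanishes at $z=\pm1$, and has $v_x=0$ on $\Sigma$. Hence $v=S(g,0)$ and $\ell(g)=(1,0)$.

Also, $g$ vanishes at $x=x_0$ and at $x=x_1$, so it lies in the closure of $C_c^\infty(\Omega)$ in $H^1_xL^2_z$. The subspace $\ell(C_c^\infty(\Omega))\subset\mathbb R^2$ is closed, and therefore contains $(1,0)$. By the symmetry $(x,z)\mapsto(x_0+x_1-x,-z)$, it also contains $(0,1)$.

By the implicit function theorem, $\Gamma^{-1}(0)$ is, near $0$, the graph of a $C^1$ map over the codimension-two subspace $\ker D\Gamma(0)$. This map is Lipschitz on a small ball. Decreasing $\eta$ completes the proof. ∎

**Remarks.**

1. By (9), $\ker D\Gamma(0)$ is given by $S(f,k)(x_i,0)=0$ for $i=0,1$, where now $k=\delta_i''/y$ on $\Sigma_i$. Steps 2 and 3, with $d''=0$, show that these are exactly the data for which the linearization of (1) has a solution in $H^1_xH^2_y$. So $\mathcal M$ is tangent at $0$ to the space defined by the linear orthogonality conditions.

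2. Apart from the $L^2_xH^5_y$ bound, we used only (H). The data space of [2] also satisfies (H), because $H^1_xH^2_y\subset A^1$. So the same proof gives the theorem of [2] on this equation, with its converse, and Theorem 2(c) is not needed for it.

## 6. Proof of Theorem 2(b) and (c)

Write $a=y+u$ and $w=u_x$. We know that $\frac12\le a_y\le2$ and $\|u\|_{A^2}\lesssim\varepsilon\le1$.

### Proof of (b)

Let $W=v_x$, where $v=u^*$. By (5) and (8), the norm of $W$ in $H^{2/3}_xL^2_z\cap L^2_xH^2_z$ is $\lesssim\varepsilon$. By (6),

$$
w(x,y)=-a_y(x,y)\,W(x,a(x,y)).
$$

By (2), the norms of $W$ and $w$ in $L^\infty_xL^2$ are therefore $\lesssim\varepsilon$. In particular $\|a(x')-a(x)\|_{L^2}\lesssim|x'-x|$. Varying the three occurrences of $x$ in the formula one at a time gives

$$
\|w(x')-w(x)\|_{L^2}\lesssim\|u(x')-u(x)\|_{H^2}+\|W(x')-W(x)\|_{L^2}+|x'-x|\,\|W_z(x)\|_{L^\infty}.
$$

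Square this, divide by $|x'-x|^{7/3}$, and integrate over $I\times I$. The left side gives the squared $H^{2/3}_xL^2_y$ seminorm of $w$. Each term on the right contributes $\lesssim\varepsilon^2$. Here we use $H^1_xH^2_y\subset H^{2/3}_xH^2_y$ for the first term, and the integrability of $|x'-x|^{-1/3}$ for the third. ∎

### Proof of (c)

Let $h=w_{yy}\in L^2$. Differentiating $u_{yy}=aw-f$ twice in $y$ gives

$$
\partial_y^4u=ah+2a_yw_y+u_{yy}w-f_{yy}.
$$

Since $a_y,u_{yy}\in L^\infty_xH^1_y$, the last three terms obey the required bound in $L^2_xH^1_y$. It remains to prove $\|ah\|_{L^2_xH^1_y}\lesssim\varepsilon$. This is a weighted parabolic energy estimate away from $\{a=0\}$.

Differentiating the equation in $x$ gives, on $\{a\ne0\}$,

$$
w_x=\frac{h+g}{a},\qquad g=f_x-w^2. \tag{11}
$$

Here $g\in L^2_x(H^1_0)_y$ has norm $\lesssim\varepsilon$, because $w\in L^\infty_xL^2_y$ and $w_y\in L^2_xL^\infty_y$.

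Extend $w,g,k$ oddly and $a$ evenly across $y=\pm1$, so that $y\in\mathbb R/4\mathbb Z$. Then $w$ and $k$ remain $H^2$ in $y$, $g$ remains $H^1$ in $y$, $a$ is Lipschitz in $y$, and (11) still holds.

For $\sigma>0$, let $\rho=\operatorname{sgn}(a)(|a|-\sigma)_+^3$. Recall that $aw=f+u_{yy}$ is bounded. Uniformly in $\sigma$,

$$
|\rho_x|\le3a^2|w|\lesssim1,\qquad |\rho_y|\lesssim a^2,\qquad |\rho|\le a^2\sqrt{\rho/a},\qquad |\rho_y/a|\lesssim\sqrt{\rho/a}. \tag{12}
$$

Let a superscript $\tau$ denote mollification in $y$ at a scale $\tau\ll\sigma$. Friedrichs' lemma states that $\partial_y(\beta h)^\tau-\beta\,\partial_yh^\tau\to\beta_yh$ in $L^2$ as $\tau\to0$, if $\beta,\beta_y\in L^\infty$ and $h\in L^2$. Mollify (11) and differentiate twice in $y$. Near $\operatorname{supp}\rho$ we obtain

$$
h^\tau_x=\partial_y\Big(\frac{h^\tau_y}{a}+R_\tau\Big),\qquad R_\tau\to R=\frac{g_y}{a}-\frac{a_y(h+g)}{a^2}\quad\text{in }L^2(\operatorname{supp}\rho).
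$$

Note that $\|a^2R\|_{L^2}\lesssim\varepsilon$. Multiply by $\rho h^\tau$ and integrate by parts:

$$
\iint\frac\rho a|h^\tau_y|^2=-\frac12\Big[\int\rho|h^\tau|^2dy\Big]_{x_0}^{x_1}+\iint\Big(\frac{\rho_x}2|h^\tau|^2-\rho_yh^\tau R_\tau-\Big(\rho R_\tau+\frac{\rho_y}{a}h^\tau\Big)h^\tau_y\Big).
$$

Only the inflow boundary and its reflection contribute positively to the boundary term. There $h^\tau=k_{yy}^\tau$, so that contribution is $\lesssim\varepsilon^2$. By (12) and Young's inequality,

$$
\limsup_{\tau\to0}\iint\frac\rho a|h^\tau_y|^2\lesssim\varepsilon^2+\|h\|_{L^2}^2+\|a^2R\|_{L^2}^2\lesssim\varepsilon^2 .
$$

Letting $\tau\to0$ and then $\sigma\to0$ gives $\|ah_y\|_{L^2(\{a\ne0\})}\lesssim\varepsilon$.

Thus, for almost every $x$, the function $ah$ is $H^1$ on each side of the zero $y_*\in J$ of $a(x,\cdot)$. Both one-sided limits at $y_*$ vanish. Otherwise $|h|\ge c/|y-y_*|$ on one side of $y_*$, contradicting $h(x,\cdot)\in L^2$. So $ah$ has no jump, and $\|ah\|_{L^2_xH^1_y}\lesssim\varepsilon$. ∎

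## 7. Proof of Lemma 3

We reduce the problem to an equation of order $1/3$ for the trace on $z=0$. Such reductions are classical for forward-backward equations; compare [3, 4]. We then use a support-preserving multiplier, as in Wiener–Hopf theory [7], but no factorization is needed.

**Uniqueness.** Suppose $F=0$ and $w|_\Sigma=0$. For almost every $z$ we have $w(\cdot,z)\in H^1(I)$ and

$$
\int_Izw_xw\,dx=\frac z2\big(w(x_1,z)^2-w(x_0,z)^2\big)\ge0 .
$$

Integrating in $z$ gives $0\le\iint w_{zz}w=-\|w_z\|_{L^2}^2$, so $w=0$.

**Reduction to $\omega=0$.** Subtract $\sum_i\chi_i(x)\,e^{|x-x_i|\partial_{zz}}\omega(x_i,\cdot)$, where the exponential is the Dirichlet heat semigroup on $J$. Since $\omega(x_i,\cdot)\in H^1_0(J)$, this function has norm $\lesssim\|\omega\|_A$ in $H^1_xL^2_z\cap L^2_xH^2_z$.

**Step 1: an ODE estimate.** For $\xi\in\mathbb R$, let $L_\xi=i\xi z-\partial_{zz}$ and $\lambda=(1+\xi^2)^{1/6}$. By Lax–Milgram, $L_\xi\psi=G$ has a unique solution $\psi\in H^2\cap H^1_0(J_0)$ for each $G\in L^2(J_0)$. The solution operator is continuous in $\xi$. We claim that, in $L^2(J_0)$ norms,

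$$
\lambda^2\|\psi\|+\lambda\|\psi'\|+\|\psi''\|+\lambda^{1/2}|\psi'(0)|\lesssim\|G\|. \tag{13}
$$

Indeed,

$$
\lambda^2\|\psi\|^2\lesssim\|\psi'\|^2+|\xi|\int_0^1 z|\psi|^2\le2\|G\|\|\psi\| .
$$

The first inequality uses Poincaré's inequality on $(0,1/\lambda)$ and on $(0,1)$, together with $\lambda^2\le(1+|\xi|)z$ for $z\ge1/\lambda$. The second follows by testing with $\overline\psi$. This bounds the first two terms of (13).

Testing with $-\overline{\psi''}$ and taking real parts gives $\|\psi''\|^2\le\|G\|\|\psi''\|+|\xi|\|\psi\|\|\psi'\|$, which bounds the third term. The fourth follows from $|\psi'(0)|^2\le\|\psi'\|^2+2\|\psi'\|\|\psi''\|$. The same estimate holds on $J_1$.

**Step 2: the interface symbol.** Let $e_\xi$ solve $L_\xi e_\xi=0$ on $J_0$ and on $J_1$, with $e_\xi(0)=1$ and $e_\xi(\pm1)=0$. By uniqueness, $e_\xi(-z)=\overline{e_\xi(z)}$. Applying (13) to $e_\xi-(1-\lambda|z|)_+^2$ gives, on each $J_i$,

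$$
\lambda^2\|e_\xi\|+\lambda\|e_\xi'\|+\|e_\xi''\|\lesssim\lambda^{3/2}. \tag{14}
$$

Put $m(\xi)=e_\xi'(0^-)-e_\xi'(0^+)$. Integration by parts gives

$$
\int_J\big(i\xi z\,e_\xi\,\psi+e_\xi'\,\psi'\big)\,dz=m(\xi)\psi(0)\qquad\text{for }\psi\in H^1_0(J).
$$

Take $\psi=\overline{e_\xi}$. Since $|e_\xi|$ is even, $m(\xi)=\|e_\xi'\|_{L^2(J)}^2$. From (14) and $1=|e_\xi(0)|^2\le2\|e_\xi\|\|e_\xi'\|$, we get

$$
\lambda\lesssim m(\xi)\lesssim\lambda. \tag{15}
$$

Next take $\psi=e_{\xi'}$, exchange $\xi$ and $\xi'$, and subtract. This gives $m(\xi)-m(\xi')=i(\xi-\xi')\int_Jz\,e_\xi e_{\xi'}$. By (14), $m$ is Lipschitz.

**Step 3: the interface equation.** *For $b\in H^{1/6}(\mathbb R)$, there is a function $\phi$ supported in $\overline I$ such that $m(D)\phi=b$ in $I$ and $\|\phi\|_{H^{1/2}(\mathbb R)}\lesssim\|b\|_{H^{1/6}}$.*

Here $m(D)$ is the Fourier multiplier with symbol $m$, and $\widehat\phi(\xi)=\int e^{-ix\xi}\phi\,dx$. By (15) and Lax–Milgram, there is a solution supported in $\overline I$ with $\|\phi\|_{H^{1/6}}\lesssim\|b\|_{H^{1/6}}$. The function $\phi_0=\chi_0\phi$ satisfies

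$$
m(D)\phi_0=b_0:=\chi_0b+[m(D),\chi_0]\phi\qquad\text{in }(x_0,\infty). \tag{16}
$$

Since $m$ is Lipschitz, the Fourier transform of the commutator term is bounded by a constant times $|\xi\widehat{\chi_0}|*|\widehat\phi|$. As $\widehat{\chi_0}$ decays rapidly, $\|b_0\|_{H^{1/6}}\lesssim\|b\|_{H^{1/6}}$.

By translation, mollification and truncation, (16) may be tested against any $H^{1/6}$ function supported in $[x_0,\infty)$. For $0<t<1$, let

$$
p_t(\xi)=\Big(\frac{1+i\xi}{1+it\xi}\Big)^{2/3}.
$$

On $\operatorname{Im}\xi\le0$, the fraction is bounded and holomorphic and has positive real part. Hence $\operatorname{Re}p_t\ge\cos(\pi/3)|p_t|=\frac12|p_t|$. By the Paley–Wiener theorem, $p_t(D)$ preserves support in $[x_0,\infty)$.

Test (16) against $p_t(D)\phi_0$ and take real parts:

$$
\frac12\int m|p_t||\widehat{\phi_0}|^2\le\int|p_t||\widehat{b_0}||\widehat{\phi_0}| .
$$

By Cauchy–Schwarz, (15) and $|p_t|\le\lambda^2$,

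$$
\int m|p_t||\widehat{\phi_0}|^2\le4\int\frac{|p_t|}{m}|\widehat{b_0}|^2\lesssim\|b_0\|_{H^{1/6}}^2 .
$$

As $t\to0$, $|p_t|$ increases to $\lambda^2$. Since $\lambda^3=(1+\xi^2)^{1/2}$, this bounds $\phi_0$ in $H^{1/2}$. The same argument with $p_t(-\xi)$ on $(-\infty,x_1)$ bounds $\chi_1\phi$.

**Step 4: the solution.** Extend $F$ by zero to $\mathbb R\times J$ and take its Fourier transform in $x$. Let $\psi_\xi$ solve $L_\xi\psi_\xi=\widehat F(\xi,\cdot)$ on $J_0$ and on $J_1$, with zero values at $z=0,\pm1$. Put $\widehat b(\xi)=\psi_\xi'(0^+)-\psi_\xi'(0^-)$. By (13), $\|b\|_{H^{1/6}}\lesssim\|F\|_{L^2}$.

Take $\phi$ from Step 3 and define

$$
\widehat w(\xi,z)=\psi_\xi(z)+\widehat\phi(\xi)\,e_\xi(z).
$$

On each strip $\mathbb R\times J_i$ we have $Lw=F$. By (13), (14) and Plancherel's theorem, on each strip

$$
\|w\|_{H^{2/3}_xL^2_z}+\|w\|_{L^2_xH^2_z}\lesssim\|F\|_{L^2}+\|\phi\|_{H^{1/2}}\lesssim\|F\|_{L^2}.
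$$

The equation then bounds $zw_x$ in $L^2$. Both traces of $w$ on $z=0$ equal $\phi$. The jump of $w_z$ is $b-m(D)\phi$, which vanishes in $I$. Hence $w\in L^2(I;H^2\cap H^1_0(J))$ and $Lw=F$ in $\Omega$.

On $(-\infty,x_0)\times J_0$ we have $Lw=0$, and $w=0$ at $z=0$ and $z=1$. Testing with $\overline w$ there gives

$$
\frac12\int_0^1z|w(x_0,z)|^2dz+\int_{-\infty}^{x_0}\int_0^1|w_z|^2\,dz\,dx=0 .
$$

So $w=0$ on $\Sigma_0$. The same argument on $(x_1,\infty)\times J_1$ gives $w=0$ on $\Sigma_1$. The real part of $w$ is the required solution. ∎
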